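\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1.25in,left=1.25in,right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\Dtwo}{\boldsymbol{\Delta}^0_2}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cD}{\check{\mathbf{D}}}
\newcommand{\ATLp}{\ensuremath{\mathsf{ATL}^+}}
\newcommand{\defstyle}{\textbf}

\title{Swap Games with Ordinal Timers\\ and the Wadge Degrees of Regular Tree Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

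\begin{document}
\maketitle

\begin{abstract}
We give a complete and effective description of the Wadge hierarchy of regular languages of infinite trees within the Borel class $\Dtwo$. We show that every regular tree language in $\Dtwo$ lies below level $\omega^\omega$ of Hausdorff's difference hierarchy, and that this bound is optimal. Furthermore, we show that the exact level, and with it the Wadge degree, can be computed from an arbitrary parity tree automaton for the language. Earlier procedures for arbitrary regular languages covered the finite levels, their union, and the class $\Dtwo$ as a whole. The proofs use games that are divided into finitely many turns, each governed by an ordinal timer, a mechanism resembling one in the game-theoretic semantics of \ATLp.
\end{abstract}

\section{Introduction}

The Wadge hierarchy orders sets by continuous reducibility, and it is the finest of the standard measures of topological complexity. For regular languages of infinite words it was described completely and effectively by Wagner \cite{Wagner}. For regular languages of infinite trees, computing the Wadge degree is a long-standing problem. It has been solved for restricted automata, such as deterministic ones \cite{Murlak} and weak game automata \cite{DFM}. For arbitrary regular languages, work has concentrated on the Borel class $\Dtwo$, where the Wadge hierarchy is given by the $\omega_1$ levels of Hausdorff's difference hierarchy. One can decide whether a regular tree language belongs to a given finite level, to some finite level, or to $\Dtwo$ \cite{BP,FM,BCPS}. These tests do not distinguish between the transfinite levels, although regular tree languages occur at every level below $\omega^\omega$ \cite{DM}. To the best of our knowledge, it has remained open whether they occur at any further level, and whether the level of a given language can be computed.

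\textbf{Main ideas and contributions.}
We answer both questions. Our results are the following.
\begin{enumerate}
\item If a language in $\Dtwo$ is recognised by a nondeterministic parity tree automaton with $k$ states, then its level is less than $\omega^{4^k}$ (Theorem~\ref{thm:bound}). Thus the levels of regular tree languages in $\Dtwo$ are exactly the ordinals below $\omega^\omega$.
\item The closed sets that arise in Hausdorff's transfinite decomposition of a regular tree language are effectively regular (Theorem~\ref{thm:effective}).
\item The level of a regular tree language in $\Dtwo$ is computable. It is decidable whether $L$ Wadge reduces to $K$, for regular $L$ and $K$ with $K\in\Dtwo$ (Theorem~\ref{thm:main}).
\end{enumerate}

The method has a parallel in the game-theoretic semantics of \ATLp\ due to Goranko, Kuusisto and R\"onnholm \cite{GKR}. They evaluate a Boolean combination of temporal goals by following how its provisional truth value swaps. Their games run on a budget with two tiers. A \emph{finite} counter limits the number of turns, while each turn has an \emph{ordinal} timer, which is reset when the next turn starts. Our games have a similar budget for swaps of membership in a tree language. A budget of $\omega^j\cdot n$ swaps becomes $n$ turns with timer bound $\omega^j$. We prove that each turn can be summarised by a single pair of automaton types, and that it suffices to change the type of one subtree per turn. The step from $\omega^j$ to $\omega^{j+1}$ then becomes a question about finite tables, to which Ramsey's theorem applies.

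The closest earlier work is that of Boja\'nczyk and Place \cite{BP} and its extension with Cavallari and Skrzypczak \cite{BCPS}. The basic round of our game, in which one player presents a tree and the other fixes a prefix of it, is theirs. Our tables and pumps are transfinite relatives of their strategy matrices and of one of their identities for Boolean combinations of open sets. What we add is the treatment of a whole transfinite turn as one entry of a table, and an induction through the powers of $\omega$. We do not use their decidability theorems. Two other related results are the decidability of membership in $\boldsymbol{\Pi}^0_2$ \cite{CMS} and a dichotomy for the ranks of well-founded witnesses of MSO formulae \cite{NPS}. Neither locates a language within $\Dtwo$.

\textbf{Structure of the paper.}
Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:games} introduces swap games. In Section~\ref{sec:analysis} we reduce these games to tables and obtain a stable timer bound. Section~\ref{sec:hierarchy} relates them to the difference hierarchy and proves the bound $\omega^\omega$. Section~\ref{sec:computing} gives the algorithm, and Section~\ref{sec:concl} concludes.

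\section{Preliminaries}\label{sec:prelim}

In this section we recall the notions that we need from automata theory and topology.

\begin{definition}
Fix a finite alphabet $A$. A \defstyle{tree} is a map $t:\{0,1\}^*\to A$, and $\T$ is the set of all trees. A \defstyle{prefix} is a finite binary tree whose inner nodes have two children and a label from $A$, and whose leaves are unlabelled \defstyle{holes}. The trivial prefix consists of one hole. If $p$ has $k$ holes, then $p(t_1,\dots,t_k)$ is obtained by putting $t_i$ into the $i$-th hole, and $[p]$ is the set of all such trees.
\end{definition}

The sets $[p]$ form a clopen basis of a compact topology on $\T$, and $p$ is a homeomorphism from $\T^k$ onto $[p]$. We write $\cl(P)$ for the closure of $P$ and $P^c$ for its complement.

A set of trees is \defstyle{regular} if a nondeterministic parity tree automaton recognises it. By Rabin's theorem \cite{Rabin}, the regular sets are effectively the same as the sets definable in monadic second-order logic (MSO). They are effectively closed under Boolean operations, and their emptiness and equality are decidable. To \emph{compute} a regular set means to compute an automaton for it.

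\begin{definition}
Fix an automaton. Two trees have the same \defstyle{type} if they are accepted from the same states. We regard a type as a non-empty set of trees and write $H$ for the set of types. A union of types is called \defstyle{saturated}.
\end{definition}

An automaton with $k$ states has at most $2^k$ types, these are computable regular sets, and the recognised language is saturated. The type of a tree is determined, through the transitions, by its root label and the types of its two immediate subtrees. Hence a prefix $p$ with $k$ holes induces a computable map $p:H^k\to H$.

Fixing types for all holes of $p$ but one yields a map $H\to H$, which we call a \defstyle{section} of $p$. The sections of all prefixes form a computable finite monoid $V$. For $v\in V$ and a saturated set $R$, we let $v^{-1}R$ be the union of the types $h$ with $v(h)\subseteq R$.

If $P$ is regular, then $\cl(P)$ is computable. Indeed, take an automaton for $P$. A tree lies in $\cl(P)$ iff for each of its prefixes $p$ some tuple of types $\bar h$ satisfies $p(\bar h)\subseteq P$, and this condition is expressible in MSO.

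\begin{definition}
Let $\theta$ be a countable ordinal and $(O_\eta)_{\eta<\theta}$ an increasing sequence of open sets. Its \defstyle{difference} consists of those $t\in\bigcup_\eta O_\eta$ for which the least $\eta$ with $t\in O_\eta$ has parity opposite to that of $\theta$. Here $0$ and the limit ordinals are even. The class of all such differences is $\D_\theta$, and the class of their complements is $\cD_\theta$. The \defstyle{level} of $L$ is the least $\theta$ with $L\in\D_\theta\cup\cD_\theta$.
\end{definition}

The class $\Dtwo$ consists of the sets that are both $F_\sigma$ and $G_\delta$. By the Hausdorff--Kuratowski theorem \cite[22.27]{Kechris}, these are exactly the sets that have a level.

We say that $L$ \defstyle{Wadge reduces} to $K$, written $L\le_W K$, if $L$ is the preimage of $K$ under a continuous map. Wadge's lemma \cite[21.14]{Kechris} states that Borel subsets $L,K$ of non-empty zero-dimensional Polish spaces satisfy $L\le_W K$ or $K\le_W L^c$.

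\begin{example}\label{ex:L}
Let $A=\{a,b\}$, and let $L_0$ contain only the tree labelled $a$ everywhere. A tree belongs to $L_{j+1}$ if its leftmost branch contains a $b$, the first one being at $0^n$, and an odd number of the subtrees at $0^i1$ with $i<n$ belong to $L_j$. Each $L_j$ is MSO-definable. Each is also in $\Dtwo$, by induction: for fixed $n$ the condition is in $\Dtwo$, and the trees without a $b$ on the leftmost branch form a closed set.
\end{example}

\section{Swap games}\label{sec:games}

\subsection{Swap games: informal description}

Eloise wants to show that membership in a language $L$ is hard to determine from a finite part of a tree. She presents a tree in $L$, and Abelard fixes a prefix of it. She must then present a tree outside $L$ with that prefix, he fixes a longer prefix, and so on. Abelard holds an ordinal timer, which he must lower before each such pair of swaps. Eloise wins if she survives until the timer runs out.

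\emph{For the language $L_1$ of Example~\ref{ex:L}, Eloise survives the timer $\omega$. Abelard must first lower it to some $n$. She then presents a tree whose leftmost branch has its first $b$ at a depth larger than $2n$, and which has no other $b$. She causes each later swap by putting a $b$ into one more side subtree, below the prefix fixed so far.}

\subsection{Swap games: formal description}

Let $X$ be a compact metrisable zero-dimensional space, such as $\T^k$.

\begin{definition}
Let $P,Q\subseteq X$, and let $Y\subseteq X$ be closed. A position of the \defstyle{swap game} for $P,Q,Y$ is a pair $(U,\alpha)$, where $U$ is clopen and $\alpha$ is an ordinal, the \defstyle{timer}. If $\alpha=0$, the game ends, and Eloise wins iff $U$ meets $Y$. Otherwise a round is played.
\begin{enumerate}
\item Abelard chooses $\beta<\alpha$.
\item Eloise chooses $x\in U\cap P$, and Abelard chooses a clopen $U'$ with $x\in U'\subseteq U$.
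\item Eloise chooses $y\in U'\cap Q$, and Abelard chooses a clopen $U''$ with $y\in U''\subseteq U'$.
\end{enumerate}
The next position is $(U'',\beta)$. Eloise loses if she cannot move.
\end{definition}

It is convenient to calculate with winning sets instead of strategies. For closed $Y$ put
\[
\st{P}Y=\cl(P\cap Y),\qquad S_{P,Q}(Y)=\st{P}\st{Q}Y,\qquad S_P=S_{P,P^c}.
\]
An operator $O$ on closed sets is iterated by setting $O^0(Y)=Y$ and $O^{\alpha+1}(Y)=O(O^\alpha(Y))$, with intersections at limits. Thus $O^{\alpha+\beta}=O^\beta\circ O^\alpha$.

\begin{proposition}
Eloise wins from $(U,\alpha)$ iff $U$ meets $S_{P,Q}^\alpha(Y)$.
\end{proposition}

\begin{proof}
We use induction on $\alpha$, the case $\alpha=0$ being the definition. Write $S=S_{P,Q}$. For $\alpha>0$, compactness shows that $U$ meets $S^\alpha(Y)$ iff it meets $S(S^\beta(Y))$ for every $\beta<\alpha$. For closed $Z$, the open set $U$ meets $S(Z)$ iff it contains some $x\in P$ all of whose neighbourhoods contain some $y\in Q\cap Z$. Finally, $y\in Z$ iff all clopen neighbourhoods of $y$ meet $Z$. For $Z=S^\beta(Y)$, these are the moves of one round.
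\end{proof}

Several swap games can be played in succession, with the timer reset each time. We call them \defstyle{turns}. In the following definition each turn has timer bound $\lambda$ and concerns one pair of types.

\begin{definition}
Let $\lambda=\omega^j$ with $j\in\mathbb{N}$. A word $(h_1,g_1)\cdots(h_n,g_n)$ over $H\times H$ is \defstyle{$\lambda$-playable} if
\[
S^\lambda_{h_1,g_1}\circ\dots\circ S^\lambda_{h_n,g_n}(\T)\neq\emptyset .
\]
A letter of the form $(h,h)$ is \defstyle{diagonal}.
\end{definition}

\section{Analysing swap games}\label{sec:analysis}

In this section we first show that a turn can be played with one fixed pair of types. We then decompose games on $[p]$ into games in the holes of $p$, and derive a timer bound beyond which nothing changes.

\subsection{Splitting a turn}

Call an operator $O$ on closed sets \defstyle{shrinking} if $O(Y)\subseteq Y$ and $O(Y\cup Z)=O(Y)\cup O(Z)$ for all $Y,Z$. Such an operator is monotone, and each $\st{P}$ is shrinking. Compositions, finite pointwise unions and iterates of shrinking operators are shrinking. At limit stages this holds because intersections of decreasing chains commute with finite unions. In a composition of shrinking operators, deleting a factor or enlarging a factor can only enlarge the result.

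\begin{lemma}\label{lem:basic}
Let $\alpha\geq1$.
\begin{enumerate}
\item[(a)] $S^\alpha_{P,P}=\st{P}\st{P}=\st{P}$, and $S^\alpha_{P,Q}(Y)\subseteq\st{P}Y\cap\st{Q}Y$.
\item[(b)] If $U$ is clopen, then $U\cap S^\alpha_{P,Q}(Y)=S^\alpha_{P,Q}(U\cap Y)$, and the latter set may be computed in the subspace $U$.
\item[(c)] In a product space, $S^\alpha_{P\times P',Q\times Q'}(Y\times Y')=S^\alpha_{P,Q}(Y)\times S^\alpha_{P',Q'}(Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P\cap Y\subseteq P\cap\st{P}Y$, the operator $\st{P}$ is idempotent. The inclusion in (a) follows by deleting factors. Closure commutes with intersection by a clopen set and with products. Hence (b) and (c) hold for the operators $\st{P}$, and they are preserved by composition and by intersection.
\end{proof}

By (a), every diagonal letter is $\lambda$-playable, and a $\lambda$-playable word stays so if we
\begin{equation}\tag{$*$}\label{rules}
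\begin{minipage}{0.85\textwidth}
delete a letter, repeat a diagonal letter, or replace a letter $(h,g)$ by $(h,h)$ or by $(g,g)$.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:split}
Let $O$ be the pointwise union of shrinking operators $O_1,\dots,O_m$, and let $\lambda=\omega^j$. Then $O^\lambda(Y)=\bigcup_i O_i^\lambda(Y)$ for every closed $Y$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ follows from monotonicity. We prove $\subseteq$ by induction on $j$, the case $j=0$ being trivial. Assume the claim for $\lambda$ and put $N_i=O_i^\lambda$. Then $O^{\lambda\cdot mn}(Y)$ is the union of the sets $N_{i_1}\cdots N_{i_{mn}}(Y)$. In each of these compositions some $N_i$ occurs at least $n$ times. Deleting the other factors gives
\[
O^{\lambda\cdot mn}(Y)\subseteq\bigcup_i N_i^n(Y).
\]
The sets $N_i^n(Y)$ decrease with $n$. Intersecting over $n$ therefore gives $O^{\lambda\cdot\omega}(Y)\subseteq\bigcup_iO_i^{\lambda\cdot\omega}(Y)$.
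\end{proof}

If $P$ and $Q$ are finite unions of sets $P_i$ and $Q_l$, then $S_{P,Q}$ is the union of the operators $S_{P_i,Q_l}$. Consequently $S^\lambda_{P,Q}$ is the union of the operators $S^\lambda_{P_i,Q_l}$.

\subsection{Tables}

\begin{definition}
A \defstyle{$\lambda$-table} with $n$ columns for a prefix $p$ assigns to each hole of $p$ a $\lambda$-playable word of length $n$, its \defstyle{row}. A column with entries $(h_1,g_1),\dots,(h_k,g_k)$ \defstyle{swaps} a saturated set $R$ if
\[
p(h_1,\dots,h_k)\subseteq R\quad\text{and}\quad p(g_1,\dots,g_k)\subseteq R^c .
\]
A hole is \defstyle{active} in a column if its entry there is not diagonal.
\end{definition}

\begin{lemma}\label{lem:table}
Let $R$ be saturated, $p$ a prefix, $\lambda=\omega^j$ and $n\geq1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $[p]$ meets $S_R^{\lambda\cdot n}(\T)$.
\item[(ii)] There is a $\lambda$-table for $p$ with $n$ columns, all of which swap $R$.
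\item[(iii)] There is such a table with exactly one active hole in each column.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(b) we may work in $[p]$, which we identify with $\T^k$. There both $R$ and $R^c$ are unions of boxes $\bar h=h_1\times\dots\times h_k$. By Lemma~\ref{lem:split}, $S_R^\lambda$ is the union of the operators $S^\lambda_{\bar h,\bar g}$ with $p(\bar h)\subseteq R$ and $p(\bar g)\subseteq R^c$. Hence $S_R^{\lambda\cdot n}(\T^k)$ is the union of the sets
\[
S^\lambda_{\bar h^1,\bar g^1}\circ\dots\circ S^\lambda_{\bar h^n,\bar g^n}(\T^k),
\]
taken over all sequences of $n$ such pairs. By Lemma~\ref{lem:basic}(c), each of these sets is a product of $k$ sets, and it is non-empty iff each of the $k$ rows is $\lambda$-playable. Thus (i) and (ii) are equivalent.

Clearly (iii) implies (ii). Conversely, consider a column $(h_1,g_1),\dots,(h_k,g_k)$ that swaps $R$. The type $p(g_1,\dots,g_l,h_{l+1},\dots,h_k)$ is contained in $R$ for $l=0$ and in $R^c$ for $l=k$. Let $l$ be the least index for which it is contained in $R^c$. Replace the $i$-th entry by $(g_i,g_i)$ for $i<l$ and by $(h_i,h_i)$ for $i>l$. The new column swaps $R$, and only hole $l$ is active in it. The rows remain playable by \eqref{rules}. We do this for each column.
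\end{proof}

\begin{corollary}\label{cor:section}
For saturated $R$ and $\lambda=\omega^j$, the set $[p]$ meets $S_R^\lambda(\T)$ iff $p$ has a section $v$ with $S^\lambda_{v^{-1}R}(\T)\neq\emptyset$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:table}(iii) with $n=1$, the first condition says that there are a section $v$ of $p$ and a $\lambda$-playable letter $(h,g)$ with $v(h)\subseteq R$ and $v(g)\subseteq R^c$. By Lemma~\ref{lem:split}, such a letter exists for $v$ iff $S^\lambda_{v^{-1}R}(\T)\neq\emptyset$.
\end{proof}

\subsection{A stable timer bound}

\begin{proposition}\label{prop:stable}
Let $R$ be saturated and $N=|H|^2$. Then $S_R^\alpha(\T)=S_R^{\omega^N}(\T)$ for every $\alpha\geq\omega^N$.
\end{proposition}

\begin{proof}
Let $E_j$ be the set of $\omega^j$-playable letters. The sets $E_0\supseteq E_1\supseteq\cdots$ are non-empty subsets of $H\times H$, so $E_j=E_{j+1}$ for some $j<N$. The tables with one column are then the same for $\omega^j$ and for $\omega^{j+1}$. By Lemma~\ref{lem:table}, the closed sets $S_R^{\omega^j}(\T)$ and $S_R^{\omega^{j+1}}(\T)$ meet the same sets $[p]$, so they are equal. The set $S_R^{\omega^j+1}(\T)$ lies between them. Hence $S_R^{\omega^j}(\T)$ is a fixed point of $S_R$, and all later iterates coincide with it.
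\end{proof}

\section{Swap games vs the difference hierarchy}\label{sec:hierarchy}

We now translate timers into levels. Write $L^1=L$ and $L^0=L^c$. Superscripts of this kind are read modulo $2$, an ordinal standing for its parity. For $\varepsilon\in\{0,1\}$, the \defstyle{residues} of $L$ are
\[
F^\varepsilon_0=\T,\qquad F^\varepsilon_{\eta+1}=\st{L^{\varepsilon+\eta}}F^\varepsilon_\eta,
\]
with intersections at limits. If $\alpha$ is zero or a limit and $n\in\mathbb{N}$, then
\begin{equation}\label{eq:res}
F^0_{\alpha+2n}=S_L^{\alpha+n}(\T),\qquad F^1_{\alpha+2n}=S_{L^c}^{\alpha+n}(\T).
\end{equation}
Moreover, $F^0_\alpha=F^1_\alpha$ for every such $\alpha$. Indeed, if this holds at $\alpha$, then deleting one factor gives $F^{\varepsilon}_{\alpha+n+1}\subseteq F^{1-\varepsilon}_{\alpha+n}$, so it holds at $\alpha+\omega$. It passes to limits of limits by intersection.

The next lemma is classical. We include the proof to fix the parities.

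\begin{lemma}\label{lem:hausdorff}
For countable $\theta$, we have $L\in\D_\theta$ iff $F^{\theta+1}_{\theta+1}=\emptyset$, and $L\in\cD_\theta$ iff $F^{\theta}_{\theta+1}=\emptyset$. The same holds within every clopen subspace.
\end{lemma}

\begin{proof}
Complementing $L$ exchanges the two sequences of residues, so the first claim suffices. Write $F_\eta=F^{\theta+1}_\eta$. Then $F_{\theta+1}=\emptyset$ iff $F_\theta\cap L=\emptyset$.

Suppose that $F_\theta\cap L=\emptyset$, and put $O_\eta=\T\setminus F_{\eta+1}$ for $\eta<\theta$. If $\eta$ is least with $t\in O_\eta$, then $t\in F_\eta\setminus F_{\eta+1}$, and hence $t\in L^{\theta+\eta}$. The trees in no $O_\eta$ form $F_\theta$ and lie outside $L$. So $L$ is the difference of $(O_\eta)_{\eta<\theta}$.

Conversely, let $L$ be the difference of $(O_\eta)_{\eta<\theta}$. We show by induction on $\eta\leq\theta$ that $F_\eta$ is disjoint from all $O_\zeta$ with $\zeta<\eta$. The cases of zero and of limits are immediate. If the claim holds for $\eta<\theta$, then $F_\eta\cap O_\eta\subseteq L^{\theta+\eta}$. Thus $F_\eta\cap L^{\theta+1+\eta}$ avoids the open set $O_\eta$, and so does its closure $F_{\eta+1}$. For $\eta=\theta$ we obtain $F_\theta\cap L=\emptyset$.

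The argument applies to a clopen subspace as well, and the residues there are the restrictions of the residues in $\T$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $L$ be recognised by an automaton with $k$ states, and let $N=|H|^2\leq4^k$. Then $L\in\Dtwo$ iff $S_L^{\omega^N}(\T)=\emptyset$. In that case the level of $L$ is less than $\omega^N$.
\end{theorem}

\begin{proof}
If $L\in\Dtwo$, then some residue is empty by Lemma~\ref{lem:hausdorff}. So $S_L^\alpha(\T)=F^0_\alpha=F^1_\alpha=\emptyset$ for all sufficiently large limits $\alpha$. Proposition~\ref{prop:stable} gives $S_L^{\omega^N}(\T)=\emptyset$.

Conversely, suppose that $F^0_{\omega^N}=S_L^{\omega^N}(\T)$ is empty. By compactness, $F^0_{\theta+1}=\emptyset$ for some $\theta<\omega^N$. Then $L\in\D_\theta\cup\cD_\theta$ by Lemma~\ref{lem:hausdorff}.
\end{proof}

Duparc and Murlak \cite{DM} constructed regular languages at every level below $\omega^\omega$, so Theorem~\ref{thm:bound} determines exactly which levels occur. For completeness, we verify directly that no smaller uniform bound holds.

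\begin{proposition}
The languages of Example~\ref{ex:L} satisfy $S_{L_j}^{\omega^j}(\T)\neq\emptyset$. Hence $L_j$ has level at least $\omega^j$ for $j\geq1$.
\end{proposition}

\begin{proof}
We have $S_{L_0}(\T)=L_0$. Assume the claim for $j$, and put $\lambda=\omega^j$. Take an automaton for which both $L_j$ and $L_{j+1}$ are saturated, for instance a disjoint union of automata for them. By Lemma~\ref{lem:split} there is a $\lambda$-playable letter $(h,g)$ with $h\subseteq L_j$ and $g\subseteq L_j^c$. Let $e$ be the type of a tree in $S^\lambda_{h,g}(\T)$. Since $S_{h,g}\circ\st{g}=S_{h,g}$, the word $(e,e)(h,g)(g,g)$ is $\lambda$-playable.

Let $p$ be the prefix whose inner nodes form a leftmost branch labelled $a^{2n}b$. Group the $2n$ holes beside the letters $a$ into $n$ pairs, and give the $i$-th pair the rows
\[
(e,e)^{i-1}(h,g)(g,g)^{n-i}\qquad\text{and}\qquad(e,e)^{i-1}(g,g)^{n-i+1}.
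\]
Give the remaining two holes constant diagonal rows. In column $i$, every pair other than the $i$-th contributes an even number of subtrees in $L_j$, so the column swaps $L_{j+1}$. By Lemma~\ref{lem:table}, $S_{L_{j+1}}^{\lambda\cdot n}(\T)\neq\emptyset$ for all $n$, and compactness completes the induction. The claim on levels follows from Lemma~\ref{lem:hausdorff}.
\end{proof}

\section{Computing Wadge degrees using swap games}\label{sec:computing}

Suppose that we can compute the effect of one turn with timer bound $\lambda$. If Eloise survives only boundedly many such turns, then we discover this by iteration. The difficulty is to recognise that she survives arbitrarily many, and for this we need a finite certificate.

\subsection{Pumps}

Throughout this subsection, $\lambda=\omega^j$ and $R$ is saturated.

\begin{definition}
A \defstyle{$\lambda$-pump} for $R$ consists of the following data:
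\begin{itemize}
\item a prefix $q$ with two distinct designated holes, the \defstyle{port} and the \defstyle{working hole};
\item for each hole other than the port, a $\lambda$-playable row of length three, where all entries are diagonal except for the middle entry $(h,g)$ of the working hole;
\item a map $\tau\in V$ and a type $\beta\in H$.
\end{itemize}
View $q$ as a function of its port. The first column then defines a map $x\in V$, and the third a map $z\in V$. The second defines two maps $y,y'\in V$, obtained by using $h$ and $g$ respectively. We require that
\[
\tau y(\beta)\subseteq R,\qquad \tau y'(\beta)\subseteq R^c,
\]
and that one of the following holds:
\begin{enumerate}
\item[(P1)] $\tau z=\tau$ and $x(\beta)=\beta$;
\item[(P2)] $\tau x=\tau$ and $z(\beta)=\beta$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
If $R$ has a $\lambda$-pump, then $S_R^{\lambda\cdot\omega}(\T)\neq\emptyset$.
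\end{lemma}

\begin{proof}
Fix $n\geq1$. Take a prefix that has $\tau$ as a section, and put into the free hole of this section a chain of $n$ copies of $q$, each inserted into the port of the previous one. We define a table with $n$ columns for the resulting prefix. The holes that define $\tau$ get the corresponding constant diagonal rows, and the last port gets the row $(\beta,\beta)^n$.

Number the copies from the top in case (P1), and from the bottom in case (P2). If a hole has the row $c_1c_2c_3$ in the pump, then in copy $i$ it gets the row $c_1^{i-1}c_2c_3^{n-i}$. This row is playable by \eqref{rules}.

In column $i$, the copies with smaller numbers act as $z$, and those with larger numbers act as $x$. The first components of this column thus give the type
\[
\tau z^{i-1}y\,x^{n-i}(\beta)\ \text{ in case (P1)},\qquad \tau x^{n-i}y\,z^{i-1}(\beta)\ \text{ in case (P2)}.
\]
In either case this is $\tau y(\beta)$. Likewise, the second components give $\tau y'(\beta)$. So every column swaps $R$, and $S_R^{\lambda\cdot n}(\T)\neq\emptyset$ by Lemma~\ref{lem:table}. As $n$ was arbitrary, compactness proves the claim.
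\end{proof}

\begin{lemma}\label{lem:complete}
If the sequence $\bigl(S_R^{\lambda\cdot n}(\T)\bigr)_{n\in\mathbb{N}}$ is strictly decreasing, then $R$ has a $\lambda$-pump.
\end{lemma}

\begin{proof}
Call a letter \emph{exhaustible} if some power of it is not $\lambda$-playable. Choose $M\geq1$ such that the $M$-th power of every exhaustible letter is not $\lambda$-playable. By Ramsey's theorem, choose $m$ such that every colouring of the pairs from $\{1,\dots,m\}$ with $2|V||H|$ colours has a homogeneous set of size five. Put $n=2^mM|H|^2$.

\smallskip
\emph{Step 1: a table with many active holes.}
Take a tree in $S_R^{\lambda\cdot n}(\T)\setminus S_R^{\lambda\cdot(n+1)}(\T)$. Since the second set is closed, this tree has a prefix $p$ such that $[p]$ meets the first set but not the second. Lemma~\ref{lem:table} gives a $\lambda$-table for $p$ with $n$ columns, each of which swaps $R$ and has exactly one active hole.

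Every non-diagonal entry of this table is exhaustible. Otherwise $n+1$ copies of its column would form a $\lambda$-table, and $[p]$ would meet $S_R^{\lambda\cdot(n+1)}(\T)$. By \eqref{rules}, an exhaustible letter occurs fewer than $M$ times in any row. So each hole is active in fewer than $M|H|^2$ columns. It follows that at least $2^m$ holes are active in some column. Call these holes \emph{marked}.

\smallskip
\emph{Step 2: a branch with many marked holes beside it.}
Walk down from the root of $p$, always moving to a child whose subtree contains at least half of the marked holes of the current subtree. The number of marked holes in the current subtree falls from at least $2^m$ to $1$, and each move at most halves it. Hence the branch has nodes $u_1,\dots,u_m$, listed from the top, such that the subtree of the child of $u_s$ off the branch contains a marked hole $i_s$. Choose a column $a_s$ in which $i_s$ is active. The columns $a_s$ are distinct.

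\smallskip
\emph{Step 3: a homogeneous part of the branch.}
Let $s<s'$. The hole $i_{s'}$ lies in the subtree at $u_s$, so column $a_{s'}$ is diagonal outside that subtree. Replacing that subtree by a hole, and using column $a_{s'}$ elsewhere, we obtain a map $\tau_{s,s'}\in V$. The hole $i_s$ lies outside the subtree at $u_{s'}$, so column $a_s$ is diagonal inside that subtree and gives it a type $\beta_{s,s'}$.

Colour the pair $s<s'$ by $\tau_{s,s'}$, by $\beta_{s,s'}$, and by whether $a_s<a_{s'}$. Let $s_1<\dots<s_5$ be homogeneous, with common values $\tau$ and $\beta$.

\smallskip
\emph{Step 4: the pump.}
Let $q$ be the subtree of $p$ at $u_{s_2}$, with the subtree at $u_{s_4}$ replaced by the port. It contains $i_{s_3}$, which we take as the working hole, and it contains neither $i_{s_1}$ nor $i_{s_5}$. Restrict the rows of its other holes to the columns $a_{s_1},a_{s_3},a_{s_5}$, keeping their order in the table. By homogeneity, $a_{s_3}$ is the middle one of these columns. The restricted rows are playable, and their only non-diagonal entry is the middle entry of $i_{s_3}$.

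Let $y,y'$ be the maps that column $a_{s_3}$ defines on $q$. Let $v$ and $w$ be the maps defined by the columns $a_{s_1}$ and $a_{s_5}$, respectively. Evaluating these two columns gives
\[
\beta=\beta_{s_1,s_2}=v(\beta_{s_1,s_4})=v(\beta),\qquad
\tau=\tau_{s_4,s_5}=\tau_{s_2,s_5}\,w=\tau w .
\]
In column $a_{s_3}$, the part of $p$ above $q$ acts as $\tau_{s_2,s_3}=\tau$, and the part below the port has type $\beta_{s_3,s_4}=\beta$. This column swaps $R$, so $\tau y(\beta)\subseteq R$ and $\tau y'(\beta)\subseteq R^c$.

If $a_{s_1}<a_{s_5}$, then $x=v$ and $z=w$, and (P1) holds. Otherwise $x=w$ and $z=v$, and (P2) holds.
\end{proof}

\subsection{Computing the winning sets}

Ordinals below $\omega^\omega$ are represented in Cantor normal form.

\begin{theorem}\label{thm:effective}
Given a regular set $R$, a closed regular set $Y$ and an ordinal $\alpha<\omega^\omega$, the set $S_R^\alpha(Y)$ is regular and can be computed.
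\end{theorem}

\begin{proof}
The operator $S_R^\alpha$ is a finite composition of operators $S_R^{\omega^j}$, so it suffices to treat $\alpha=\omega^j$. We use recursion on $j$, for all $R$ and $Y$ at once. The case $j=0$ needs only Boolean operations and closure. Assume that we have an algorithm for $\lambda=\omega^j$. We obtain one for $\lambda\cdot\omega$ in four steps.

\smallskip
\emph{Step 1: the existence of a $\lambda$-pump for $R$ is semi-decidable.}
Enumerate all choices of the data of a pump, leaving the letter $(h,g)$ unspecified. Conditions (P1) and (P2) do not involve this letter and can be checked directly. A diagonal row $(e_1,e_1)(e_2,e_2)(e_3,e_3)$ is playable iff $\st{e_1}\st{e_2}\st{e_3}\T\neq\emptyset$, which is decidable.

Let $(e_1,e_1)$ and $(e_3,e_3)$ be the outer entries of the working hole. Let $v\in V$ be the following map: put its argument into the working hole, $\beta$ into the port and the second column into the other holes, evaluate $q$, and apply $\tau$. We need types $h\subseteq v^{-1}R$ and $g\subseteq(v^{-1}R)^c$ such that $(e_1,e_1)(h,g)(e_3,e_3)$ is playable. By Lemma~\ref{lem:split}, they exist iff
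\[
\st{e_1}\,S^\lambda_{v^{-1}R}\bigl(\st{e_3}\T\bigr)\neq\emptyset .
\]
This is decidable by the algorithm for $\lambda$.

\smallskip
\emph{Step 2: it is decidable whether $S_R^{\lambda\cdot\omega}(\T)\neq\emptyset$.}
Compute the sets $Y_n=S_R^{\lambda\cdot n}(\T)$ for $n=0,1,\dots$, and in parallel search for a $\lambda$-pump.
\begin{itemize}
\item If some $Y_n$ is empty, answer no.
\item If $Y_n=Y_{n+1}\neq\emptyset$ for some $n$, then the sequence is constant from there on. Answer yes.
\item If a pump is found, answer yes. This is correct by Lemma~\ref{lem:sound}.
\end{itemize}
If neither of the first two events ever occurs, then the sequence is strictly decreasing, and a pump exists by Lemma~\ref{lem:complete}. So the procedure terminates.

\smallskip
\emph{Step 3: the set $S_R^{\lambda\cdot\omega}(\T)$ can be computed.}
Apply Step 2 to the finitely many regular sets $v^{-1}R$, and so compute
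\[
W=\{v\in V\mid S^{\lambda\cdot\omega}_{v^{-1}R}(\T)\neq\emptyset\}.
\]
The set $S_R^{\lambda\cdot\omega}(\T)$ is closed. By Corollary~\ref{cor:section}, it therefore consists of the trees all of whose prefixes have a section in $W$.

A finite automaton can check whether a prefix has a section in $W$. It guesses the free hole and the types of the other holes. Working upwards, it computes an element of $V$ at each node on the path from the free hole to the root, and a type at each other node. Quantification over the prefixes of a tree is expressible in MSO. We thus obtain an MSO definition of $S_R^{\lambda\cdot\omega}(\T)$.

\smallskip
\emph{Step 4: the set $S_R^{\lambda\cdot\omega}(Y)$ can be computed.}
The operators $S_R$ and $S_{R\cap Y}$ agree on closed subsets of $Y$, and
\[
S_R(Y)=S_{R\cap Y}(Y)\subseteq S_{R\cap Y}(\T)\subseteq Y .
\]
Hence $S_R^{n+1}(Y)\subseteq S_{R\cap Y}^{n+1}(\T)\subseteq S_R^n(Y)$ for all $n\in\mathbb{N}$. The two iterations thus agree at $\omega$, and so at every later stage. In particular, $S_R^{\lambda\cdot\omega}(Y)=S_{R\cap Y}^{\lambda\cdot\omega}(\T)$, and Step 3 applies to the regular set $R\cap Y$.
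\end{proof}

By \eqref{eq:res}, and one further closure for odd indices, we obtain the following.

\begin{corollary}\label{cor:residues}
Given a regular language $L$ and an ordinal $\eta<\omega^\omega$, the residues $F^0_\eta$ and $F^1_\eta$ can be computed.
\end{corollary}

\subsection{Levels and Wadge reducibility}

In a compact space, the Wadge degree of a set in $\Dtwo$ is determined by its level $\theta$ and by which of $\D_\theta$ and $\cD_\theta$ contain it. This goes back to Wadge \cite{Wadge}. We prove the form that we need.

\begin{lemma}\label{lem:wadge}
Let $K\subseteq\T$ have level $\theta$, and let $L$ be any set of trees. Then $L\le_W K$ iff $L$ belongs to each of the classes $\D_\theta$ and $\cD_\theta$ that contains $K$.
\end{lemma}

\begin{proof}
The condition is necessary because the classes are closed under continuous preimages. By Wadge's lemma, every set in $\D_\eta$ reduces to every Borel set outside $\cD_\eta$, and dually. This proves sufficiency when $K$ lies in only one of the two classes.

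Suppose that $K$ lies in both. Then $\theta\neq0$. If $\theta$ were a limit, then by Lemma~\ref{lem:hausdorff} the residue $F^0_\theta=F^1_\theta$ of $K$ would meet neither $K$ nor $K^c$. By compactness an earlier residue would be empty, and $K$ would have a smaller level. So $\theta=\eta+1$ for some $\eta$, and $K\notin\D_\eta\cup\cD_\eta$.

Now let $L\in\D_\theta\cap\cD_\theta$, and consider the residues of $L$. Both sets $F^\varepsilon_{\theta+1}$ are empty, so one of $F^0_\theta,F^1_\theta$ is contained in $L$ and the other in $L^c$. These two disjoint compact sets can be separated by a clopen set $U$. On each of $U$ and $U^c$, one of the two residues with index $\eta+1$ is empty. By Lemma~\ref{lem:hausdorff}, the restriction of $L$ to each piece is in $\D_\eta\cup\cD_\eta$, and hence reduces to $K$. The two reductions together give $L\le_W K$.
\end{proof}

\begin{theorem}\label{thm:main}
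There are algorithms for the following tasks, where languages are given by nondeterministic parity tree automata.
\begin{enumerate}
\item Given $L$ and $\theta<\omega^\omega$, decide whether $L\in\D_\theta$, and whether $L\in\cD_\theta$.
\item Given $L$, decide whether $L\in\Dtwo$, and if so, compute its level and its Wadge degree.
\item Given $L$ and $K$ with $K\in\Dtwo$, decide whether $L\le_W K$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first claim follows from Lemma~\ref{lem:hausdorff} and Corollary~\ref{cor:residues}.

For the second, compute $S_L^{\omega^N}(\T)$ by Theorem~\ref{thm:effective} and apply Theorem~\ref{thm:bound}. Suppose that $L\in\Dtwo$. For each $\varepsilon$, the first empty residue $F^\varepsilon_\eta$ has $\eta<\omega^N$, and $\eta$ is a successor by compactness. We can therefore find the unique $\theta_\varepsilon$ with
\[
F^\varepsilon_{\theta_\varepsilon}\neq\emptyset\quad\text{and}\quad F^\varepsilon_{\theta_\varepsilon+1}=\emptyset
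\]
by enumerating the Cantor normal forms below $\omega^N$ in any effective order. By Lemma~\ref{lem:hausdorff}, the level of $L$ is $\theta=\min(\theta_0,\theta_1)$. The first claim tells us which of $\D_\theta$ and $\cD_\theta$ contain $L$. By Lemma~\ref{lem:wadge}, this determines the Wadge degree.

For the third claim, compute the level of $K$, and then apply Lemma~\ref{lem:wadge} and the first claim.
\end{proof}

For countable $\theta\geq\omega^\omega$, Theorem~\ref{thm:bound} shows that a regular language is in $\D_\theta$ iff it is in $\Dtwo$. Membership of regular tree languages is therefore decidable for every class of the difference hierarchy over the open sets.

\section{Conclusion}\label{sec:concl}

Within $\Dtwo$, the Wadge hierarchy of regular tree languages has height $\omega^\omega$, and the position of a language in it is computable. Both facts rest on dividing an ordinal budget into finitely many timed turns, each described by one pair of types.

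Our algorithm builds new automata recursively, and we claim no elementary bound on its running time. The exact complexity of computing the level remains to be determined. Another natural question is whether one can compute the least level of a set separating two given regular languages. Our reduction to one active hole per column uses the fact that the two sides of a swap are complementary, so it does not apply to that problem directly. Finally, our results do not address the Wadge degrees of regular languages outside $\Dtwo$.

\end{document}
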